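\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Bilinear equations on quad-graphs and alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\a{\alpha}
\def\b{\beta}
\def\ep{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle
\begin{abstract}
The Hirota equation is known to be three-dimensionally consistent when its
fields lie in an associative algebra and its labels are central. We show that
neither assumption is necessary. The algebra may be any finite-dimensional
alternative algebra, for instance the octonions, and the labels may be square
roots of a pencil of non-central elements. We derive a zero curvature
representation, and prove that the tetrahedron property holds only in the
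associative case. Conversely, in any number of components, every regular
consistent bilinear equation with the reflection symmetries of the Hirota
equation belongs to this family.
\end{abstract}

\section{Introduction}

Consistency around a cube was proposed as a criterion of integrability in
\cite{BS1}, \cite{N}, and it led to the classification of scalar equations in
\cite{ABS}. Bobenko and Suris \cite{BS2} proved that the Hirota equation and
the cross-ratio equation with scalar labels stay consistent when the fields
belong to an associative algebra. They obtained zero curvature representations
from this fact and asked for a classification in the non-commutative case. Many
further examples over associative division rings have been found since, see
\cite{D}, \cite{K}, \cite{KK}; there the parameters of the equations are again
central. Other multi-component consistent systems are constructed in
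\cite{Kels}, \cite{ZKZ}, and the cross-ratio equation was carried over to
symmetric $R$-spaces in \cite{BDPP}.

For differential equations one knows that integrability can itself dictate the
algebra: multi-component KdV and modified KdV systems correspond to Jordan
structures \cite{Sv}, \cite{SS}. Evolution equations over the octonions are
studied in \cite{RSV}, \cite{ALW}. Non-central constants in the modified KdV
equation appear in \cite{AS}, \cite{A}. In \cite{A} they are derived from
eigenfunctions with a non-scalar spectral parameter, and the non-central labels
below are a lattice analogue of these constants.

The present paper determines the exact range in which the Hirota equation is
consistent. Section \ref{sect:Hirota} extends the two theorems of \cite{BS2} on
this equation to alternative algebras and to non-central labels. Section
\ref{sect:class} solves the classification problem for regular bilinear
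equations with any number of components. No algebra is assumed there: the
coefficients are arbitrary bilinear maps depending on both labels. The product,
the alternative law and the form of the labels are all deduced from consistency.
To our knowledge, neither the extension nor the classification was known.

\section{Basic setup}\label{sect:basics}

We work over $\C$, on a bipartite quad-graph. A face has black vertices $x,y$
and white vertices $u,v$. The edges $(x,u)$, $(v,y)$ carry a label $\a$, and the
edges $(x,v)$, $(u,y)$ carry a label $\b$. To the face we attach an equation
$Q(x,u,v,y;\a,\b)=0$ which is affine in each field. The linear operator acting
on a field in $Q$ is called its {\it coefficient}.

The equation is {\it three-dimensionally consistent} if the following holds on
a cube with any three distinct labels. For generic values at a vertex of either
colour and at its three neighbours, the other four values can be chosen so that
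all six face equations hold. It has the {\it tetrahedron property} if the value
at the opposite vertex does not depend on the value at the initial one.

We name the vertices of the cube as follows. A white vertex $u$ has neighbours
$y_1,y_2,y_3$, and the opposite black vertex $z$ has neighbours $p_1,p_2,p_3$.
The edges $(u,y_i)$, $(z,p_i)$, $(p_j,y_k)$, $(p_k,y_j)$ carry the $i$-th label.
Here and below $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\sum$ runs
over the three such permutations. The faces are
\[
U_k=(u,y_i,p_k,y_j),\qquad Z_k=(z,p_i,y_k,p_j).
\]
Given $y_1,u,p_2,p_3$, the faces $U_3,U_2,Z_1$ determine $y_2,y_3,z$. The last
field $p_1$ enters $U_1$, $Z_2$ and $Z_3$.

All algebras have a unit, and $L(p)$, $R(p)$ denote left and right
multiplication by $p$. An algebra $\cA$ is {\it alternative} if the associator
$(p,q,r)=(pq)r-p(qr)$ is skew-symmetric; equivalently, $L(p)^2=L(p^2)$ and
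$R(p)^2=R(p^2)$ for all $p$. Its {\it nucleus} $\cN$ consists of the elements
$n$ with $(n,\cA,\cA)=0$. An element of $\cN$ is {\it central} if it commutes
with all of $\cA$. We use the following standard facts \cite{Sch}, \cite{M}.
Any two elements generate an associative subalgebra (Artin's theorem). The
Moufang identity $((rp)s)p=r(psp)$ holds. For invertible $p$ one has
$L(p^{-1})=L(p)^{-1}$ and $R(p^{-1})=R(p)^{-1}$. For invertible $u_0,x_0$ the
{\it isotope}
\begin{equation}\label{isotope}
U\circ X=(Ux_0^{-1})(u_0^{-1}X)
\end{equation}
is again an alternative algebra, with unit $u_0x_0$. We record two well-known
consequences.

\medskip\noindent
{\bf (A)} {\it Any two elements together with $\cN$ generate an associative
subalgebra.} For $n\in\cN$ we have $(np,q,r)=n(p,q,r)$ and
$(pn,q,r)=(p,nq,r)$. By skew-symmetry,
\begin{equation}\label{nuclear}
(np,q,r)=(pn,q,r)=n(p,q,r).
\end{equation}
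In particular $np-pn\in\cN$. Hence, if $S$ is the unital subalgebra generated
by two elements, the span of $\cN S$ is a subalgebra. It is associative by
(\ref{nuclear}) and Artin's theorem.

\medskip\noindent
{\bf (B)} {\it Any edge can be normalized to $u=x=1$.} Put $U=ux_0$, $X=u_0x$,
and $\tilde n=u_0nx_0$ for $n\in\cN$. From (\ref{isotope}),
\[
(U\circ\tilde n)\circ X=unx=U\circ(\tilde n\circ X),\qquad
\tilde n_1\circ\tilde n_2=\widetilde{n_1n_2}.
\]
So $n\mapsto\tilde n$ embeds $\cN$ into the nucleus of the isotope, and it takes
central elements to central ones. The fields $u_0$ and $x_0$ both become the
unit.

\section{Hirota equation in an alternative algebra}\label{sect:Hirota}

Let $\cA$ be alternative. We consider the equation
\begin{equation}\label{H}
uax+vay=vbx+uby,\qquad\mbox{that is,}\qquad u(ax-by)=v(bx-ay).
\end{equation}
Its labels $a,b,\dots$ are assumed {\it admissible}. This means that they are
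commuting invertible elements of $\cN$, and
\begin{equation}\label{labels}
a^2-b^2=(t_a-t_b)\,d ,
\end{equation}
where $d\in\cN$ is fixed and invertible, and the $t_a$ are central with
invertible differences. Then $d$ commutes with the labels. Nonzero scalars with
distinct squares are admissible. For such labels and associative $\cA$, the
substitution $u\mapsto u^{-1}$, $v\mapsto v^{-1}$ turns (\ref{H}) into the
equation $yx^{-1}=(a-b\,uv^{-1})(b-a\,uv^{-1})^{-1}$ of \cite{BS2}.

For central $\lambda$ the element $h=a^2+(\lambda-t_a)d$ does not depend on the
label $a$. We take $\lambda$ such that $h$, $\lambda-t_a$ and $\lambda-t_b$ are
invertible. If $\cA$ is associative, we attach to an edge $(u,x)$ the matrix
\begin{equation}\label{M}
M_a(u,x)=\begin{pmatrix}1&-uax\\ (uha^{-1}x)^{-1}&-1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem}
Let $\cA$ be associative, and let $u,v,x,y$ and $ua-vb$ be invertible. Then
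(\ref{H}) implies
\begin{equation}\label{zc}
(\lambda-t_b)\,M_a(u,x)M_b(u,y)^{-1}=(\lambda-t_a)\,M_b(v,x)M_a(v,y)^{-1}.
\end{equation}
\end{lemma}
\noindent{\bf Proof.} We have $M_a(u,x)=\diag(u,x^{-1})\,J_a\,\diag(u^{-1},x)$,
where $J_a=M_a(1,1)$ satisfies $J_a^2=(\lambda-t_a)dh^{-1}$. With $P=xy^{-1}$,
the left-hand side of (\ref{zc}) is therefore
\[
\diag(u,x^{-1})
\begin{pmatrix}(h-aPb)d^{-1}&(aP-b)hd^{-1}\\
(a-Pb)d^{-1}&(Ph-ab)d^{-1}\end{pmatrix}\diag(u^{-1},y).
\]
The right-hand side is obtained by $u\to v$, $a\leftrightarrow b$. The 22
entries coincide. With $T=v^{-1}u$, equation (\ref{H}) reads $T(aP-b)=bP-a$,
which is the equality of the 12 entries.

The element $aP-b$ is invertible, because (\ref{H}) gives
$(ua-vb)a^{-1}(ax-by)=v(b^2-a^2)a^{-1}y$. Further,
\[
(a-Pb)d^{-1}(aP-b)-(b-Pa)d^{-1}(bP-a)=[(a^2-b^2)d^{-1},P]=0
\]
by (\ref{labels}). Hence $(a-Pb)d^{-1}=(b-Pa)d^{-1}T$, which is the equality of
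the 21 entries. Finally, write
\[
h-aPb=(\lambda-t_b)d-(aP-b)b,\qquad h-bPa=(\lambda-t_b)d+b(b-Pa).
\]
By the two relations for $T$, both $T(h-aPb)d^{-1}$ and $(h-bPa)d^{-1}T$ are
equal to $(\lambda-t_b)T+(ab-bPb)d^{-1}$. This is the equality of the 11
entries. \qed

\subsection{Three-dimensional consistency}

\begin{theorem}\label{th:cons}
Equation (\ref{H}) with admissible labels is three-dimensionally consistent in
every finite-dimensional alternative algebra. In an associative algebra of any
dimension, it is consistent on all data for which the fields and the
coefficients of the unknowns are invertible.
\end{theorem}
\noindent{\bf Proof.} Passing to the opposite algebra exchanges the colours, so
we may take the initial vertex black. Let $(x,u,y,v)$ be the bottom face and
$(x',u',y',v')$ the top face, let the vertical edges carry the label $c$, and
let $y,u,v,y'$ be given. These data determine $x,u',v'$. Equation (\ref{H}) says
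that the edge values $uax$, oriented from black to white, sum to zero around a
face. So any five faces imply the sixth. It remains to show that the vertical
faces over $(u,x)$ and $(v,x)$ give the same $x'$.

First let $\cA$ be associative. As in \cite{BS2}, we treat the vertical label as
the spectral parameter: put $\lambda=t_c$, so that $h=c^2$. In terms of
$\Phi_x=x'cx$ and $\Psi_u=ucu'$, the equation $uax+x'au'=x'cx+ucu'$ of the face
over $(u,x)$ becomes
\begin{equation}\label{vertical}
(1,\,-\Phi_x)\,M_a(u,x)\begin{pmatrix}\Psi_u\\1\end{pmatrix}=0.
\end{equation}
Let $[\Psi]$ be the right submodule of $\cA^2$ generated by $(\Psi,1)^{\rm T}$;
it is the kernel of the row $(1,-\Psi)$. The first entry of the row
$(1,-\Phi_y)M_b(u,y)$ is $(uc-y'b)c^{-1}u^{-1}$, which is invertible. So the
face over $(u,y)$ says that the kernel of this row is $[\Psi_u]$, that is,
$M_b(u,y)[\Psi_u]=[\Phi_y]$. Likewise $M_a(v,y)[\Psi_v]=[\Phi_y]$. The two
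equations for $x'$ thus require that $(1,-\Phi_x)$ annihilate, respectively,
\[
M_a(u,x)M_b(u,y)^{-1}[\Phi_y]\qquad\mbox{and}\qquad
M_b(v,x)M_a(v,y)^{-1}[\Phi_y].
\]
These submodules coincide by Lemma \ref{lem}.

Now let $\cA$ be alternative and finite-dimensional. All the invertibility
conditions hold for generic data. This is clear except for the coefficients of
$x'$. One of them is the right multiplication by $au'-cx$. At $u=y=1$, $v=y'=0$
this element equals $b(ac^{-1}-ca^{-1})$, which is invertible by (\ref{labels}).
The other two are obtained by permuting the labels.

By (B) we may assume $u=y=1$. Then the remaining data $v,y'$ and the labels lie
in an associative subalgebra, by (A). In finite dimension a unital subalgebra
contains the inverses of its invertible elements. Hence the whole cube is
computed inside this subalgebra, and the first part of the proof applies. \qed

\subsection{Zero curvature representation}

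For alternative $\cA$ we replace the entries of (\ref{M}) by operators:
\begin{equation}\label{Mop}
M_a(u,x)=\begin{pmatrix}1&-L(uax)\\ L(uha^{-1}x)^{-1}&-1\end{pmatrix}
\in{\rm End}(\cA\oplus\cA).
\end{equation}

\begin{theorem}\label{th:zc}
Let $\cA$ be a finite-dimensional alternative algebra, and let $u,v,x,y$ and
$ua-vb$ be invertible. Then (\ref{H}) holds if and only if the matrices
(\ref{Mop}) satisfy (\ref{zc}) identically in $\lambda\in\C$.
\end{theorem}
\noindent{\bf Proof.} Left multiplication in the isotope (\ref{isotope}) is
$L^\circ(r)=L(rx_0^{-1})L(u_0^{-1})$. By the Moufang identity,
$L^\circ(r)=F\,L(r)\,F'$, where
\[
F=R(x_0),\qquad F'=L(x_0^{-1})R(x_0^{-1})L(u_0^{-1})
\]
do not depend on $r$. So passing to the isotope conjugates all the matrices
(\ref{Mop}) by $\diag(F,F'^{-1})$, and we may assume $u=y=1$. If (\ref{H})
holds, then $x$ lies in the associative subalgebra $S$ generated by $v$ and
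$\cN$. By (A), $S$ and any further element generate an associative subalgebra.
Therefore $L$ is a homomorphism on $S$. Applying it to the identity of Lemma
\ref{lem} in $S$, we get (\ref{zc}).

Conversely, divide (\ref{zc}) by $\lambda$ and let $\lambda\to\infty$. The lower
left entries of (\ref{Mop}) tend to zero, and the 12 entry of (\ref{zc}) gives
$L(uax-uby)=L(vbx-vay)$. This is (\ref{H}). \qed
\medskip

{\bf Remark.} The scalar factors in (\ref{zc}) disappear if $M_a$ is divided by
$(\lambda-t_a)^{1/2}$. The resulting matrix is the transition matrix from the
white to the black end of an edge.

\subsection{Tetrahedron property}

The normalization used in the proof of Theorem \ref{th:cons} depends on the
initial vertex. So the last vertex may depend on it too, and in fact it does.

\begin{theorem}\label{th:tetra}
Let $\cA$ be a finite-dimensional alternative algebra, with any three admissible
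labels. Equation (\ref{H}) has the tetrahedron property if and only if $\cA$ is
associative.
\end{theorem}
\noindent{\bf Proof.} The face $U_k$ reads
\begin{equation}\label{HU}
u(a_iy_i-a_jy_j)=p_k(a_jy_i-a_iy_j).
\end{equation}
If $\cA$ is associative, $U_3$ and $U_2$ express $y_2$ and $y_3$ as left
multiples of $y_1$, and $y_1$ cancels from $U_1$.

For the converse, multiply the black fields by $a_1$ on the left, so that the
labels become $1,a,b$. Take $u=1$, and let $p_3=p$ and $p_2=q$ be small. Write
$L_p=L(p)$, and identify elements of $\cN$ with their left multiplications. Then
$y_2=T_2y_1$ and $y_3=T_3y_1$, where
\[
T_2=(a-L_p)^{-1}(1-L_p\,a),\qquad T_3=(b-L_q)^{-1}(1-L_q\,b).
\]
If $p_1$ does not depend on $y_1$, then $U_1$ gives
\[
L(p_1)=(aT_2-bT_3)(bT_2-aT_3)^{-1}.
\]
Hence the part of the right-hand side which is bilinear in $p,q$ is a left
multiplication. This part is a sum of words $n_1L_pn_2L_qn_3$ and
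$n_1L_qn_2L_pn_3$, with $n_i$ in the commutative algebra generated by $a,b$. By
(\ref{nuclear}), modulo left multiplications,
\[
n_1L_p\,n_2L_q\,n_3\equiv-n_1n_2n_3\,(p,q,\cdot).
\]
We may therefore compute as if $a,b$ were central. The elements $e=a^{-1}-a$,
$f=b^{-1}-b$, $\ell=ba^{-1}-ab^{-1}$ are invertible by (\ref{labels}). Up to
higher powers of $L_p$ alone or of $L_q$ alone,
\[
aT_2-bT_3=eL_p-fL_q,\qquad bT_2-aT_3=\ell+ba^{-1}eL_p-ab^{-1}fL_q.
\]
So the bilinear part is congruent to
\[
\ell^{-2}ef\,(ab^{-1}L_pL_q+ba^{-1}L_qL_p)\equiv\ell^{-1}ef\,(p,q,\cdot).
\]
The last operator annihilates $1$. Being a left multiplication, it is zero.
Thus all associators vanish. \qed

\section{Classification of bilinear equations}\label{sect:class}

\subsection{Equations and the result}

Let the fields and $Q$ take values in $\C^N$. Suppose that $Q$ is bilinear: each
term is linear in one white and in one black field. Suppose also that $Q$, like
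the Hirota equation, changes sign under the two reflections
$(u\leftrightarrow v,\ \a\leftrightarrow\b)$ and
$(x\leftrightarrow y,\ \a\leftrightarrow\b)$. The general such equation is
\begin{equation}\label{B}
m_{\a\b}(u,x)+m_{\a\b}(v,y)=m_{\b\a}(v,x)+m_{\b\a}(u,y),
\end{equation}
with arbitrary bilinear maps $m_{\a\b}:\C^N\times\C^N\to\C^N$. We let them
depend holomorphically on $\a,\b$ in a disc around $0$, which may be shrunk when
needed. Two equations are {\it equivalent} if they differ by a constant linear
change of the white fields, another one of the black fields, and multiplication
of $Q$ by an invertible holomorphic matrix $G_{\a\b}=G_{\b\a}$.

For each $\a$ define $m$ and $\dot m$ by
\[
m=m_{\a\a},\qquad m_{\a\b}-m_{\b\a}=(\a-\b)\,\dot m+O((\a-\b)^2).
\]
At $\b=\a$ the equation degenerates to $m(u-v,x-y)=0$. We require that its first
order deformation be non-degenerate. Precisely, (\ref{B}) is {\it regular} if at
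$\a=0$ there are $u,x$ such that the four linear maps
\begin{equation}\label{reg}
m(u,\cdot),\qquad m(\cdot,x),\qquad \dot m(\cdot,x)+m(\cdot,\xi),\qquad
\dot m(u,\cdot)+m(w,\cdot)
\end{equation}
are invertible, where $\xi,w$ are defined by $m(u,\xi)=m(w,x)=\dot m(u,x)$.

This is an open condition. For $N=1$ it says that $m\ne0$ and $\dot m\neq0$. It
holds for $m_{\a\b}(u,x)=(1+\a)ux$ in any algebra. Some condition of this kind
is needed: if $m_{\a\b}$ is constant, the equation is solved by $y=x$ whatever
the product is.

\begin{theorem}\label{th:class}
A regular equation (\ref{B}) is three-dimensionally consistent if and only if it
is equivalent to the Hirota equation (\ref{H}) in an $N$-dimensional alternative
algebra, with $a=a(\a)$, $b=a(\b)$ and
\begin{equation}\label{a}
a(\a)=\big(1+t(\a)\,d\big)^{1/2}.
\end{equation}
Here $d$ is an invertible element of the nucleus, and $t(\a)=\a+O(\a^2)$ is a
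holomorphic function with central values.
\end{theorem}

The labels (\ref{a}) are admissible, so sufficiency follows from Theorem
\ref{th:cons}. Necessity is proved in the next two subsections. We begin with
three preliminary observations.

First, take $u_0,x_0$ as in (\ref{reg}), and use $m_{00}(u,x_0)$ and
$m_{00}(u_0,x)$ as new white and black fields. Then $m_{00}$ becomes the product
of an algebra $\cA$ with unit $1=m_{00}(u_0,x_0)$.

Second, the class of regular consistent equations (\ref{B}) is invariant under
the exchange of colours. So every statement that we prove has a {\it mirror}
statement.

Third, we may pass to limits. Suppose that, for some data $y_1,u,p_2,p_3$, the
coefficients of $y_2,y_3,z$ in $U_3,U_2,Z_1$ are invertible, and so is the
coefficient of $p_1$ in one of $U_1,Z_2,Z_3$. The solution of these four
equations is continuous in the data. Since generic data are dense, it satisfies
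the other two equations as well. The same holds in a limit in which the fields
and the equations are rescaled by a small parameter, provided the four
coefficients stay invertible. We check this proviso each time.

\subsection{Coalescing labels and the alternative law}

Fix $\a$ and $x$, and put $\Lambda=\dot m(\cdot,x)$. Take the labels
$\a+\ep s_i$ with distinct $s_i$, and the black fields $y_i=x+\ep\eta_i$,
$z=x+\ep\zeta$. Divide the equations by $\ep$ and let $\ep\to0$. The result is
the consistent system
\begin{align}
m(u-p_k,\eta_i-\eta_j)&=(s_j-s_i)\,\Lambda(u+p_k),\label{uk}\\
m(p_i-p_j,\zeta-\eta_k)&=(s_j-s_i)\,\Lambda(p_i+p_j).\label{zk}
\end{align}

\begin{lemma}\label{lem:n}
There is an invertible operator $n(\a)$, holomorphic in $\a$, such that
$\dot m(r,x)=m(r,n(\a)x)$ for all $r,x$.
\end{lemma}
\noindent{\bf Proof.} Take $u,x,\xi$ as in (\ref{reg}), at the given $\a$.
Replace $u$ by $u/\delta$ and let $\delta\to0$. Put $\eta_1=-s_1\xi$. The
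equations (\ref{uk}) with $k=3,2$ have the limiting coefficient $m(u,\cdot)$,
and they give $\eta_i=-s_i\xi$ for all $i$. The equation with $k=1$ may be
replaced by the sum of all three, from which $u$ drops out. This sum tends to
\[
\big(\Lambda+m(\cdot,\xi)\big)\sum(s_j-s_i)\,p_k=0,
\]
and the operator in front is invertible by regularity.

Choose $p_2=s_2r$, $p_3=s_3r$ with $m(r,\cdot)$ invertible, so that $\zeta$ is
determined. Then $p_1=s_1r$. With $\sigma=s_1+s_2+s_3$, the equations (\ref{zk})
become
\[
m(r,\zeta)+\sigma\Lambda r+s_k\big(m(r,\xi)-\Lambda r\big)=0,\qquad k=1,2,3.
\]
Hence $\dot m(r,x)=m(r,\xi)$. This holds for generic $r,x$, and therefore for
all $r,x$, with $\xi=nx$ and $n=m(u,\cdot)^{-1}\dot m(u,\cdot)$.

By the mirror statement, $m(w,\cdot)=\dot m(u,\cdot)$. So the last map in
(\ref{reg}) equals $2m(u,\cdot)\,n$, and $n$ is invertible. \qed

\begin{lemma}\label{lem:alt}
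The algebra $\cA$ is alternative.
\end{lemma}
\noindent{\bf Proof.} Take $\a=0$ and $x=n(0)^{-1}1$. Then $m$ is the product of
$\cA$, and $\Lambda$ is the identity. Fix $\rho\in\cA$. For large $s$ put
\[
p(s)=(s+R(\rho))^{-1}1=s^{-1}-s^{-2}\rho+s^{-3}\rho^2-\dots
\]
Take the $s_i$ large, and put $p_2=p(s_2)$, $p_3=p(s_3)$, $\eta_1=s_1$. The
operators $L(p(s_i))$ and $L(p_2-p_3)$ are then invertible. Replace $u$ by
$\delta u$ and let $\delta\to0$. The equations (\ref{uk}) with $k=3,2$ give
$\eta_i=s_i$, and (\ref{zk}) becomes
\[
p_i(\zeta-\sigma+2s_i)=p_j(\zeta-\sigma+2s_j).
\]
For $k=1$ this gives $\zeta=\sigma+2\rho$. For $k=3$ it then gives $p_1=p(s_1)$,
the coefficient $2(s_1+R(\rho))$ being invertible.

For small $\delta\ne0$, all three equations (\ref{uk}) hold. They can be written
as
\[
\eta_i-\eta_j=(s_j-s_i)\big(2\delta\,L(\delta u-p_k)^{-1}u-1\big).
\]
Add them, divide by $\delta$, and let $\delta\to0$. Since $u$ is arbitrary, we
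obtain
\[
\sum(s_j-s_i)\,L(p(s_k))^{-1}=0.
\]
Thus $L(p(s))^{-1}$ is an affine function of $s$. On the other hand,
\[
L(p(s))^{-1}=s+L(\rho)+s^{-1}\big(L(\rho)^2-L(\rho^2)\big)+O(s^{-2}).
\]
Hence $L(\rho)^2=L(\rho^2)$. The mirror statement is $R(\rho)^2=R(\rho^2)$. \qed

\subsection{Distinct labels and the form of the equation}

Write $L_{\a\b}(u)=m_{\a\b}(u,\cdot)$. On the cube we abbreviate the subscripts
$\a_i\a_j$ to $ij$. The face equations are
\begin{align*}
U_k:&\quad m_{ij}(u,y_i)-m_{ji}(u,y_j)=m_{ji}(p_k,y_i)-m_{ij}(p_k,y_j),\\
Z_k:&\quad m_{ij}(p_i,z)-m_{ji}(p_j,z)=m_{ji}(p_i,y_k)-m_{ij}(p_j,y_k).
\end{align*}

\begin{lemma}\label{lem:form}
There are a holomorphic function $a(\a)\in\cN$, with $a(0)=1$ and $a'(0)$
invertible, and invertible matrices $G_{\a\b}=G_{\b\a}$, such that
$m_{\a\b}(u,x)=G_{\a\b}\big(u\,a(\a)\,x\big)$.
\end{lemma}
\noindent{\bf Proof.} By Lemma \ref{lem:n},
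\begin{equation}\label{theta}
\theta_{\b\a}(u):=L_{\b\a}(u)^{-1}L_{\a\b}(u)=1+(\a-\b)\,n(\a)+O((\a-\b)^2).
\end{equation}
Put $p_2=0$, replace $u$ by $u/\delta$, and let $\delta\to0$. For generic
$u,p_3$ the faces $U_3,U_2,Z_1$ give
\[
y_2=\theta_{21}(u)y_1,\qquad y_3=\theta_{31}(u)y_1,\qquad
z=\theta_{32}(p_3)y_1.
\]
We find $p_1$ from $Z_2$. Up to sign its coefficient is
$m_{13}(\cdot,z)-m_{31}(\cdot,y_2)$. For labels of order $\ep$, this equals
$2(\a_2-\a_3)R(n(0)y_1)+O(\ep^2)$ by (\ref{theta}) and Lemma \ref{lem:n}. So it
is invertible for generic labels and data, and $p_1$ has a finite limit. The
limit of $U_1$ is then $y_3=\theta_{32}(u)y_2$. Hence, by continuity,
\[
\theta_{\gamma\b}(u)\,\theta_{\b\a}(u)=\theta_{\gamma\a}(u)
\]
for all labels. Differentiating at $\gamma=\b$, we get
$\partial_\b\theta_{\b\a}=-n(\b)\theta_{\b\a}$, with $\theta_{\a\a}=1$. Let the
operator $a(\a)$ solve $a'=an$, $a(0)=1$. Then
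$\theta_{\b\a}(u)=a(\b)^{-1}a(\a)$, which does not depend on $u$. In other
words,
\[
L_{\a\b}(u)=K_{\a\b}(u)\,a(\a),\qquad K_{\a\b}=K_{\b\a},\qquad K_{00}=L.
\]

Return to the same cube, and put $a_i=a(\a_i)$. The face $U_k$ reads
\[
a_iy_i-a_jy_j=\delta\,K_{ij}(u)^{-1}\omega_k,\qquad
\omega_k=K_{ij}(p_k)(a_jy_i-a_iy_j).
\]
Here $\omega_2=0$. Adding the three equations and dividing by $\delta$, we find
\[
K_{23}(u)K_{12}(u)^{-1}\omega_3=-\omega_1 .
\]
In the limit $\delta\to0$ the fields $y_2,y_3,z$, and therefore $p_1$, do not
depend on $u$. Neither do $\omega_1$ and $\omega_3$. Moreover,
\[
\omega_3=K_{12}(p_3)(a_2-a_1a_2^{-1}a_1)y_1,\qquad
a_2-a_1a_2^{-1}a_1=2(\a_2-\a_1)n(0)+O(\ep^2).
\]
So for generic labels $\omega_3$ runs over a dense set, and
$K_{23}(u)K_{12}(u)^{-1}$ does not depend on $u$. By continuity this is true for
all labels. We apply it to the triples $(0,0,\a)$ and $(0,\a,\b)$, and get
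$K_{\a\b}(u)=G_{\a\b}L(u)$ with $G_{\a\b}=K_{\a\b}(1)$. Thus
\[
m_{\a\b}(u,x)=G_{\a\b}\big(u\cdot a(\a)x\big).
\]

The mirror statement is
$m_{\a\b}(u,x)=\widetilde G_{\a\b}\big(\tilde a(\a)u\cdot x\big)$, with
$\widetilde G$ symmetric and $\tilde a(0)=1$. Comparing the two formulas for
$m_{0\a}$ gives $G_{0\a}=\widetilde G_{0\a}$. Comparing them for $m_{\a0}$ then
gives $u\cdot a(\a)x=\tilde a(\a)u\cdot x$. Setting $u=1$ and $x=1$ in turn, we
see that $a(\a)=L(g)$ and $\tilde a(\a)=R(g)$ for one element $g$. It satisfies
$u(gx)=(ug)x$, so $g\in\cN$ by Lemma \ref{lem:alt}. We identify $a(\a)$ with
$g$. Finally, $a'(0)=n(0)$ is invertible. \qed
\medskip

\noindent{\bf End of the proof of Theorem \ref{th:class}.} By Lemma
\ref{lem:form} the equation is equivalent to (\ref{H}). It remains to find the
labels. Take $\a_1=0$ and generic $\a_2=\a$, $\a_3=\b$. The labels of (\ref{H})
are then $1$, $a=a(\a)$, $b=a(\b)$. The elements $a^{-1}-a$ and
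$\ell=ba^{-1}-ab^{-1}$ are invertible, since their leading terms are
$-2\a\,a'(0)$ and $2(\b-\a)a'(0)$.

Put $y_1=p_3=1$ and $p_2=\tau$, where $\tau\in\cA$ is small. Replace $u$ by
$u/\delta$ and let $\delta\to0$. Then $y_2=a^{-1}$ and $y_3=b^{-1}$. The face
$Z_1$, the sum of the three equations (\ref{HU}), and the face $Z_3$ become
\begin{gather*}
bz-a=\tau(az-b),\qquad p_1\ell=a^{-1}-a+\tau(b-b^{-1}),\\
p_1(z-ab^{-1})=\tau(az-b^{-1}).
\end{gather*}
The first two equations determine $z$ and $p_1$, so the third must follow from
them.

At $\tau=0$ we have $z=b^{-1}a$, and $p_1=(a^{-1}-a)\ell^{-1}$ is invertible.
The third equation then says that $a$ and $b$ commute. Consequently $p_1=\kappa b$
at $\tau=0$, where $\kappa=(a^2-1)(a^2-b^2)^{-1}$. To first order in $\tau$, the
first equation gives $z-ab^{-1}=b^{-1}\tau(a^2-b^2)b^{-1}$. The third one becomes
\[
\kappa\,\tau\,(a^2-b^2)b^{-1}=\tau\,(a^2-1)b^{-1},\qquad\mbox{that is,}\qquad
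\kappa\tau=\tau\kappa .
\]
So $\kappa$ is central, and so is $(b^2-1)(a^2-1)^{-1}=1-\kappa^{-1}$. Multiply
this element by $\a$ and let $\a\to0$. With $d=2a'(0)$, we find that
\[
t(\b)=\big(a(\b)^2-1\big)d^{-1}=\b+O(\b^2)
\]
is central. Since $a(0)=1$, this is (\ref{a}). \qed
\medskip

{\bf Remark 1.} The proof may be started from $u_0=x_0=1$ in a given algebra.
Hence the equation $\a(ux+vy)=\b(vx+uy)$ in a finite-dimensional unital algebra
is consistent for generic scalar labels if and only if the algebra is
alternative.
\medskip

{\bf Remark 2.} By Zorn's theorem \cite{Sch}, a finite-dimensional simple
alternative algebra over $\C$ is a matrix algebra or the algebra of complex
octonions. Its centre is $\C$, so $t(\a)$ can serve as a new label. Simple
algebras therefore give the following list.
\begin{itemize}
\item The matrix equation (\ref{H}) with $a=(1+\a d)^{1/2}$, where $d$ is any
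invertible matrix. Scalar $d$ gives the equation of \cite{BS2}. A non-scalar $d$
gives an inequivalent equation, since the map $x\mapsto y=b^{-1}ax$ obtained at
$v=0$ is then not a multiple of the identity.
\item The octonionic equation $\a(ux+vy)=\b(vx+uy)$, with $N=8$. Its labels are
scalar because the nucleus is $\C$. By Theorem \ref{th:tetra} it does not have
the tetrahedron property. So it cannot be obtained by restricting the fields of
an associative Hirota equation to invariant subvarieties.
\end{itemize}

\section{Concluding remarks}

For the Hirota equation, consistency corresponds to the alternative law, and the
tetrahedron property corresponds to associativity. In one component the two
cannot be told apart, and the tetrahedron property is an assumption in
\cite{ABS}. The octonionic equation shows that a multi-component classification
which made this assumption would miss equations with a zero curvature
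representation.

Theorem \ref{th:class} is local in the labels, and it concerns regular bilinear
equations only. It does not cover non-regular equations, equations with linear
terms or with products of two fields of the same colour, or the non-commutative
cross-ratio equation. The proof uses only limits of a single cube, so the same
method may be of use for these classes too.

\end{document}
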